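\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

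\title[The exact error exponent for quadratic forms]{The exact error exponent in asymptotics for the number of zeros of quadratic forms over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(X)$ be a smoothed count of the zeros of size about $X$ of a nondegenerate quadratic form in $n\ge3$ variables over a number field. For even $n$, Getz found two main terms with error $O(X^{n/2-1+\varepsilon})$. For both parities we expand $N(X)$ over the zeros of Hecke $L$-functions, with error $O(X^{-A})$ for arbitrarily large $A$. The error after two terms is $O(X^{\theta+\varepsilon})$, where
$$
\theta=\tfrac n2-2+\Theta\quad(n\text{ even}),\qquad \theta=\tfrac{n-3+\Theta}{2}\quad(n\text{ odd}),
$$
and $\Theta$ is the supremum of the real parts of the relevant zeros. We prove that this exponent is exact for every isotropic form and every lattice. We also show that for even $n\ge6$ the secondary term occurs for some test function if and only if the projective quadric contains a rational line.
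\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Counting zeros of quadratic forms}
Let $Q$ be a nondegenerate quadratic form on $\QQ^n$, let $f_\infty\in\cS(\RR^n)$, and put
$$
N(X)=\sum_{\xi\in\ZZ^n,\ Q(\xi)=0}f_\infty(\xi/X).
$$
For $n\ge5$, Heath-Brown \cite{HB} used the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{DFI} to evaluate $N(X)$ with error $O(X^{\lfloor n/2\rfloor+\varepsilon})$. Getz \cite{G1} for even $n$, and then Tran \cite{Tr} for odd $n$, extracted a second term. They proved
\begin{equation}\label{old}
N(X)=\cM(X)+O(X^{n/2-1+\varepsilon}),
\end{equation}
where
\begin{equation}\label{shape}
\cM(X)=\begin{cases}c_1X^{n-2}+c_2X^{\lfloor n/2\rfloor}&\text{if }n\ge5,\\ X^{n-2}(c_1\log X+c_2)&\text{if }n=3,4.\end{cases}
\end{equation}
Getz allows any number field and any congruence conditions. Tran works over $\QQ$ and writes out the case of diagonal forms with coefficients $\pm1$.

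In this paper we find all the lower order terms, and we determine the true exponent of the error in \eqref{old} in terms of zeros of $L$-functions.

\subsection{Results over the rationals}
Our theorems hold over every number field, with congruence conditions. They are stated adelically in \S\ref{sec:asym}. Here we describe the case of the sum above.

For even $n$ let $L(s)$ be the $L$-function of the character attached to $\QQ(\sqrt{(-1)^{n/2}\det Q})$. For odd $n$ let $L(s)=\zeta(s)$. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $L(s)$ in the critical strip; if $n=3$, use the zeros of $\zeta(s)/\zeta(s/2)$ instead. Put
$$
(\theta,\theta_0)=\begin{cases}\left(\frac n2-2+\Theta,\ \frac n2-\frac32\right)&\text{if $n$ is even},\\[3pt] \left(\frac{n-3+\Theta}2,\ \frac n2-\frac54\right)&\text{if $n$ is odd}.\end{cases}
$$
Thus $\theta_0$ is the value of $\theta$ when $\Theta=\frac12$.

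\begin{thm}\label{thm:intro}
Let $n\ge3$ and $\varepsilon,A>0$. There is a function $\cM$ of the form \eqref{shape} such that $E(X)=N(X)-\cM(X)$ has the following properties as $X\to\infty$.
\begin{enumerate}
\item[(a)] One has $E(X)\ll X^{\theta+\varepsilon}$, and also
$$E(X)\ll X^{n/2-1}\exp\big(-A(\log X)^{3/5}(\log\log X)^{-1/5}\big).$$
\item[(b)] If $Q$ is isotropic, then for some nonnegative $f_\infty\in C_c^\infty(\RR^n)$
$$
\limsup_{X\to\infty}\frac{\log|E(X)|}{\log X}=\theta\qquad\text{and}\qquad\limsup_{X\to\infty}\frac{|E(X)|}{X^{\theta_0}}>0.
$$
\item[(c)] If $L(s)$ satisfies the Riemann hypothesis, then $E(X)\ll X^{\theta_0}\exp((\log X)^\varepsilon)$.
\item[(d)] If $n\ge6$ is even and the projective quadric $Q=0$ contains no rational line, then $c_2=0$.
\end{enumerate}
\end{thm}

This is contained in Theorems \ref{thm:main}, \ref{thm:opt}, \ref{thm:second} and \ref{thm:line}. The first of these also gives the expansion of $E(X)$ with error $O(X^{-A})$.

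Recent work on $L$-functions turns $\theta$ into a number. The zero-free half-plane $\re s>7/8$ of \cite{OAI} (see also \cite{Liu}) gives $\theta\le\frac n2-\frac98$ for even $n$ and $\theta\le\frac n2-\frac{17}{16}$ for odd $n$, a power saving over \eqref{old}. The Riemann hypothesis for Dirichlet $L$-functions has since been announced by Alp\"oge \cite{Alp}; see also \cite[Corollary 21.9]{ERH}. Granting it, the exact exponent over $\QQ$ is $\frac n2-\frac32$ for even $n$ and $\frac n2-\frac54$ for odd $n$. We have not verified these unrefereed works, and no proof below uses them.

We stop short in two places, and in each we prove that what remains is equivalent to a statement about $L$-functions. First, over a field other than $\QQ$ Hecke characters of infinite order intervene, and the results just quoted do not cover them. By Theorem \ref{thm:opt}, a power saving for all test functions of a given level is equivalent, when $n\ge4$, to a common zero-free half-plane for the corresponding $L$-functions. Second, we do not remove the factor $\exp((\log X)^\varepsilon)$ from (c). By Theorem \ref{thm:line}, for $n\ge4$ this can be done if and only if the zeros are simple and $1/|L'(\rho)|$ grows at most polynomially.

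\subsection{Remarks on earlier work}
Apart from \cite{G1,Tr}, the closest work is that of Kelmer and Yu \cite{KY}. They compute the Fourier expansion of the light-cone Eisenstein series of $x_1^2+\dots+x_{n-1}^2-d^2x_n^2$ over $\QQ$, with $d$ odd and squarefree, and locate its poles. For rational points on the sphere, weighted by a function of the denominator, they show that a power saving beyond $X^{n/2-1}$ is equivalent to a zero-free strip \cite[\S1.7]{KY}. They also observe that the pole at $n/2$ cancels in their examples, and suggest that this is more general \cite[\S1.8]{KY}. We treat all forms, lattices, weights and number fields. In this generality one cannot rely on an explicit computation at the bad places. The same link between an error term and the Riemann hypothesis was found by Zagier \cite{Za} for closed horocycles.

Getz's summation formula \cite{G2} gives, for even $n$, a complete expansion of a different count, in which the zeros of $Q$ carry arithmetic weights. The Mellin transform of $N(X)$ is a degenerate Eisenstein series on an orthogonal group, as in \cite{FMT}, so its meromorphic continuation is no surprise. What we need is its exact denominator, bounds uniform in the character, and a proof that the possible poles occur. In the split case the residue at $n/2$ is the theta representation studied in \cite{GRS}. We use no automorphic theory beyond Hecke characters.

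\subsection{Sketch of the proof}
Following \cite{G1}, we use the $\delta$-symbol and Poisson summation to write the Mellin transform of $N(X)$ as a sum of Euler products $\cI(\Phi,\chi_z)(\xi)$. In \cite{G1} the bad factors are continued to a half-plane by stationary phase. We instead split the integral according to the two charts of the blow-up of a plane at the origin. This gives an exact formula over every local field, from which continuation to the whole plane follows. The good factors have a denominator independent of $\xi$, and its zeros produce the lower order terms.

For the lower bound we split off a hyperbolic plane. The same integrals then reappear, attached to a form in $n-2$ variables. A suitable weight kills every term but one, so the Mellin transform becomes a single Euler product. The difficulty is that a bad factor might vanish at the zero under consideration. We show that this can always be prevented by moving the hyperbolic plane.

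\subsection{Outline}
Notation and standard facts are in \S\ref{sec:not}. All global arguments are in \S\ref{sec:asym}. They rest on three local theorems, proved independently afterwards: bounds in \S\ref{sec:loc}, nonvanishing in \S\ref{sec:nonv}, and the unramified formula in \S\ref{sec:unr}.

\section{Notation}\label{sec:not}

\subsection{Quadratic forms}
Let $F$ be a number field with integers $\OO$ and adeles $\A$. Let $Q$ be a nondegenerate quadratic form on $V=\mathbb G_a^n$, and let $J$ be the matrix of
$$\langle x,y\rangle=Q(x+y)-Q(x)-Q(y).$$
We identify $V$ with its dual by this pairing, so the condition $Q^\vee(\xi)=0$ of \cite{G1} becomes $Q(\xi)=0$. Put $d_Q=(-1)^{\lfloor n/2\rfloor}\det(J/2)$. Using the Hilbert symbol, define the characters $\cG=(\cdot,d_Q)$ and, when $Q(\xi)\ne0$, $\eta_\xi=(\cdot,d_QQ(\xi))$. For a local or global character $\chi$ put
$$
(\kappa,\chi^*)=\begin{cases}(1,\chi\cG)&\text{if $n$ is even},\\(2,\chi^2)&\text{if $n$ is odd}.\end{cases}
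$$
Characters are unitary, and $\chi_s=\chi|\cdot|^s$. The symbol $\delta_x$ is $1$ if $x=0$, the symbol $\delta_\chi$ is $1$ if $\chi$ is trivial, and both are $0$ otherwise.

\subsection{Adelic notation and measures}
Fix a nontrivial character $\psi$ of $F\backslash\A$. Additive measures are self-dual, and $\widehat\varphi(\xi)=\int\varphi(w)\psi(\langle\xi,w\rangle)dw$. Let $\Delta(X)$ be $X^{1/[F:\QQ]}$ embedded diagonally in $F_\infty^\times$, and let $[\mathbb G_m]=F^\times\Delta(\RR_{>0})\backslash\A^\times$. We give each $\OO_v^\times$ measure $1$. At infinity we normalize $d^\times t$ so that $F^\times\backslash\A^\times=[\mathbb G_m]\times\RR_{>0}$ carries the product of a probability measure and $dX/X$.

For a nonzero ideal $\ff\subset\OO$ let $U_\ff$ be the group of $u\in\widehat\OO^\times$ with $u\equiv1\bmod\ff$. Let $\cX(\ff)$ be the group of characters of $[\mathbb G_m]/U_\ff$. We say that $f\in\cS(V(\A))$ has \emph{level} $\ff$ if it is invariant under scaling by $U_\ff$. Every $f$ has a level.

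The letter $S$ denotes a finite set of places, containing the infinite and dyadic ones. Outside $S$ we require that $\psi$ be unramified, that $J\in\mathrm{GL}_n(\OO_v)$, and that the test function be the characteristic function of the integral points. A subscript $S$ indicates the factor at $S$ and a superscript the factor away from $S$.

If $v\mid\infty$ and $\chi_v(t)=e^{il\arg t}|t|^{i\tau}$, with $l\in\{0,1\}$ for real $v$, put $C((\chi_v)_s)=3+|l|+|\tau+\im s|$. At finite places put $C=1$. Let $C(\chi_s)$ be the product over all places. For large $N$ one has $\sum_{\chi\in\cX(\ff)}\int_\RR C(\chi_{i\tau})^{-N}d\tau<\infty$.

\subsection{Hecke $L$-functions}
For a character $\chi$ of $[\mathbb G_m]$ let $L(s,\chi)$ be the Euler product over the finite places and $\Lambda(s,\chi)$ the product over all places. The function $\Lambda(s,\chi)$ is entire, except for simple poles at $0$ and $1$ when $\chi=1$. Put $G(s)=(s-1)^{\delta_\chi}L^S(s,\chi)$. We use the following standard facts; see \cite{Ta} and \cite[Chapter 5]{IK}.
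\begin{enumerate}
\item[(L1)] The function $G$ is entire. In a vertical strip it is bounded polynomially in $C(\chi_s)$ and the norm of the conductor. It has no zeros in $\re s\ge1$. Its zeros in $\re s\le0$ have real part in $\frac12\ZZ$, and in $\ZZ$ if $\chi$ is a square or has finite order.
\item[(L2)] Fix $R$ and $\ff$. Let $\chi\in\cX(\ff)$, $\tau\in\RR$ and $C=C(\chi_{i\tau})$. Then $G$ has $O(\log C)$ zeros $\rho$ with $|\rho-2-i\tau|\le2R$. Summing over these,
$$\log|G(s)|=\sum_\rho\log|s-\rho|+O(\log C)\qquad(|s-2-i\tau|\le R).$$
This follows from (L1) by the Jensen and Borel--Carath\'eodory inequalities.
\item[(L3)] (Coleman \cite{Co}) There is $c=c(F,\ff)>0$ such that for $\chi\in\cX(\ff)$ one has $G(s)\ne0$ when $\re s\ge1-\ell(C(\chi_s))$, where $\ell(C)=c(\log C)^{-2/3}(\log\log C)^{-1/3}$.
\end{enumerate}

\subsection{Local notation}
Let $k$ be a completion of $F$, and let $|\xi|=\max_i|\xi_i|$ for $\xi\in V(k)$. For $\varphi\in\cS(V(k))$ and $u\in k^\times$, Weil's formula \cite[\S14]{We} states that
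\begin{equation}\label{weil}
\int\varphi(w)\psi(Q(w)/u)\,dw=\gamma(uQ)|u|^{n/2}\int\widehat\varphi(\zeta)\overline\psi(uQ(\zeta))\,d\zeta.
\end{equation}
Here $\gamma$ is a character of the Witt group, so $\gamma(uQ)$ depends only on $u$ modulo squares. For even $n$ one has $\gamma(uQ)=\cG(u)\gamma(Q)$.

For $\Phi\in\cS(k^2\times V(k))$ and $\re z>n/2$ put
\begin{align*}
K_\Phi(t,\xi)&=\int_{V(k)}\Phi\Big(\frac{Q(w)}t,t,w\Big)\psi\Big(\frac{\langle\xi,w\rangle}t\Big)dw,\\
\cI(\Phi,\chi_z)(\xi)&=\int_{k^\times}K_\Phi(t,\xi)\chi_{z-n/2}(t)\,d^\times t.
\end{align*}
This is the integral of \cite{G1} with the variable shifted by $n/2$. We use the same notation over $\A$. The maps
$$
\sw(x,t,w)=(t,x,w),\qquad\uu_y(x,t,w)=(x+\langle w,y\rangle+tQ(y),\,t,\,w+ty)
$$
preserve $Q(w)-xt$, and $\uu_y\uu_{y'}=\uu_{y+y'}$. Write $\Phi^\sw=\Phi\circ\sw$. For $y\in V(k)$ and $b\in k^\times$, changes of variables give
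\begin{equation}\label{cov}
K_{\Phi\circ\uu_y}(t,\xi)=\overline\psi(\langle\xi,y\rangle)K_\Phi(t,\xi),\qquad
\cI(\Phi(b\,\cdot),\chi_z)=\chi_{z+n/2}(b)^{-1}\cI(\Phi,\chi_z).
\end{equation}

\section{The asymptotic formula}\label{sec:asym}

In this section we take Theorems \ref{thm:loc}, \ref{thm:nonv} and \ref{thm:unr} for granted.

\subsection{Adelic integrals}
For the moment allow any $n\ge1$. Let $\Phi\in\cS(\A^2\times V(\A))$ and let $\|\cdot\|$ be a norm on $V(F_\infty)$. By \eqref{cov}, the function $K_\Phi(t,\cdot)$ on $V(F)$ is supported on a lattice $\Xi$ determined by the finite part of $\Phi$. Differentiating \eqref{cov} shows that it decreases rapidly in $\|\xi\|$, as it does in $t$. Poisson summation gives
$$\sum_{w\in V(F)}\Phi(tQ(w)/d,td,tw)=|t|^{-n}\sum_{\xi\in V(F)}K_\Phi(td,\xi)\qquad(d\in F^\times,\ t\in\A^\times).$$
Hence, with absolute convergence for $\re z>n/2+1$,
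\begin{equation}\label{poisson}
\int_{F^\times\backslash\A^\times}\sum_{d\in F^\times}\sum_{w\in V(F)}\Phi\Big(\frac{tQ(w)}d,td,tw\Big)\chi_{z+n/2}(t)\,d^\times t=\sum_{\xi\in V(F)}\cI(\Phi,\chi_z)(\xi).
\end{equation}
Define $p_\chi(z)=\big((z-\frac n2)(z+1-\frac n2)\big)^{\delta_\chi}\big(z(\kappa z-1)\big)^{\delta_{\chi^*}}$ and
$$
\mathcal L_\xi(z,\chi)=\begin{cases}\Lambda(z+1-\frac n2,\chi)\Lambda(\kappa z,\chi^*)&\text{if }\xi=0,\\ \Lambda(\kappa z,\chi^*)&\text{if }\xi\ne0,\ Q(\xi)=0,\\ 1&\text{if }Q(\xi)\ne0,\ n\text{ even},\\ L^S(z+\frac12,\chi\eta_\xi)&\text{if }Q(\xi)\ne0,\ n\text{ odd}.\end{cases}
$$
The product $p_\chi\mathcal L_\xi$ is entire.

\begin{thm}\label{thm:glob}
The function $L^S(\kappa z+1,\chi^*)\cI(\Phi,\chi_z)(\xi)$ is $\mathcal L_\xi(z,\chi)$ times an entire function. It vanishes unless $\xi\in\Xi$ and the conductor of $\chi$ divides a fixed ideal. In any vertical strip, for any $N$,
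$$
p_\chi(z)L^S(\kappa z+1,\chi^*)\cI(\Phi,\chi_z)(\xi)\ll C(\chi_z)^{-N}(1+\|\xi\|)^{-N}.
$$
If $\Phi=\Phi_\infty\Phi^\infty$ with $\Phi^\infty$ fixed, the implied constant is bounded by a continuous seminorm of $\Phi_\infty$.
\end{thm}

\begin{proof}
The Schwartz space over $F_\infty$ is the completed projective tensor product of the local ones. Divisibility by $p_\chi\mathcal L_\xi$ is preserved by locally uniform limits. It therefore suffices to treat pure tensors, with a product of seminorms as implied constant. For these, $\cI$ is an Euler product, and the first two assertions follow from Theorems \ref{thm:loc} and \ref{thm:unr}.

For $\xi\in\Xi$, the number $Q(\xi)$ and the coordinates of $\xi$ lie in a fixed fractional ideal. By the product formula, each of the following is then $\ll(1+\|\xi\|)^{O(1)}$: the quantities $D(\xi)$ of Theorem \ref{thm:loc} for $v\in S$; the product over $v\notin S$ of the quantities $q^r$ of Theorem \ref{thm:unr}; and the norm of the conductor of $\eta_\xi$. By (L1),
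$$p_\chi(z)L^S(\kappa z+1,\chi^*)\cI^S(\Phi,\chi_z)(\xi)\ll\big(C(\chi_z)(1+\|\xi\|)\big)^{O(1)}.$$
Theorem \ref{thm:loc} now gives the bound at points at distance $\gg1$ from the poles of $L_S(z+1-\frac n2,\chi)L_S(\kappa z,\chi^*)$. A disc of radius $3$ contains $O_S(1)$ such poles. So every point is the center of a circle, of radius between $1$ and $2$, on which the bound holds. The maximum principle finishes the proof.
\end{proof}

From now on $n\ge3$, the function $f\in\cS(V(\A))$ has level $\ff$, and
$$z=s+1-n/2.$$
For $a\in\A^\times$ and $\re s>n$ define
$$
N(a,f)=\sum_{\substack{\xi\in V(F)\\Q(\xi)=0}}f(\xi/a),\qquad
Z(f,\chi_s)=\int_{F^\times\backslash\A^\times}\big(N(t^{-1},f)-f(0)\big)\chi_s(t)\,d^\times t.
$$
The sum studied in \cite{G1} is $N(\Delta(X),f)$. Note that $Z(f,\chi_s)=0$ unless $\chi\in\cX(\ff)$.

Choose $g,h\in\cS(\A)$ with finite parts $\one_{\widehat\OO}$ such that $g(0)=1$, $h(0)=0$ and $\int h=1$. Put $\Phi(x,t,w)=g(x)h(t)f(w)$.

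\begin{prop}\label{prop:Z}
The function
$$
\big(s(s-n+2)\big)^{\delta_\chi}\big(z(\kappa z-1)\big)^{\delta_{\chi^*}}L^S(\kappa z+1,\chi^*)Z(f,\chi_s)
$$
is entire. In vertical strips it is $\ll_NC(\chi_s)^{-N}$, with the same dependence on $f_\infty$ as in Theorem \ref{thm:glob}. Away from $s=0$, the polar parts of $Z(f,\chi_s)$ are those of $\sum_\xi\cI(\Phi-\Phi^\sw,\chi_z)(\xi)$.
\end{prop}

\begin{proof}
Put $M(t)=N(t^{-1},f)-f(0)$ and $\vartheta(t)=|t|\sum_{d\in F^\times}h(td)$. For $b\in F$ we have the $\delta$-symbol expansion
$$
|t|\sum_{d\in F^\times}\big(g(tb/d)h(td)-h(tb/d)g(td)\big)=\delta_b\,\vartheta(t).
$$
Indeed, for $b\ne0$ the substitution $d\mapsto b/d$ changes the sign of the sum. Take $b=Q(w)$, multiply by $f(tw)$, sum over $w$ and apply \eqref{poisson}. This gives
\begin{equation}\label{Zdelta}
Z(f,\chi_s)=\sum_\xi\cI(\Phi-\Phi^\sw,\chi_z)(\xi)+\int(1-\vartheta)M\chi_s\,d^\times t-f(0)\int\vartheta\chi_s\,d^\times t.
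\end{equation}
As $|t|\to0$ we have $M\ll|t|^{-n}$, and $\vartheta=1+O(|t|^N)$ by Poisson summation. Both decrease rapidly as $|t|\to\infty$. Let $\vartheta_0$ be a smooth function of $|t|$ that is $1$ near $0$ and vanishes near $\infty$. Then $(1-\vartheta)M$, $\vartheta-\vartheta_0$ and all their invariant derivatives are $O(\min(|t|,|t|^{-1})^N)$. Their Mellin transforms are therefore entire and $O(C(\chi_s)^{-N})$. The transform of $\vartheta_0$ is $\delta_\chi/s$ times such a function.

By Theorem \ref{thm:glob} and (L1), it only remains to remove the pole at $z=n/2$. It can occur only for $\xi=0$ and $\chi=1$, through the factor $\zeta_F^S(z+1-n/2)$. The cancellation is the one found in \cite[Lemma 3.4]{G1}. At that point the factor at $S$ is
$$\int_{F_S^\times\times V(F_S)}(\Phi_S-\Phi_S^\sw)(Q(w)/t,t,w)\,d^\times t\,dw.$$
This converges absolutely, since the $t$-integral has only logarithmic singularities along $Q(w_v)=0$. It changes sign under $t\mapsto Q(w)/t$, so it is zero.
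\end{proof}

When $Q$ is isotropic there is a second expansion. Choose coordinates so that
\begin{equation}\label{split}
V=\mathbb G_a^2\times V_0,\qquad Q(x,t,w)=Q_0(w)-xt,\qquad m=\dim V_0=n-2.
\end{equation}
Then $f$ is itself a function on $\A^2\times V_0(\A)$, and $\cI(f,\chi_z)$ will mean the integral attached to $Q_0$. The forms $Q$ and $Q_0$ have the same $\kappa$ and $\chi^*$, and $s=z+m/2$.

\begin{lem}\label{lem:iso}
If $Q_0$ is anisotropic, or if $f(x,0,w)$ vanishes identically, then
$$
Z(f,\chi_s)=\int_{\A^\times}f(x,0,0)\chi_s(x)\,d^\times x+\sum_{\xi\in V_0(F)}\cI(f,\chi_z)(\xi).
$$
\end{lem}

\begin{proof}
The zeros of $Q$ with nonzero second coordinate are the vectors $(Q_0(w)/d,d,w)$, and \eqref{poisson} applies to them. Under either hypothesis, the only other zeros that can contribute are the vectors $(x,0,0)$.
\end{proof}

\subsection{The main theorem}
Let $\cZ(\chi)$ be the set of zeros in $0<\re\rho<1$ of
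$$L(\rho,\chi^*)\quad\text{if }n\ge4,\qquad L(\rho,\chi^2)/L(\rho/2,\chi)\quad\text{if }n=3.$$
Put $\Theta(\ff)=\sup\{\re\rho:\rho\in\cZ(\chi),\ \chi\in\cX(\ff)\}$ and
$$
s_\rho=\frac n2-1-\frac{1-\rho}\kappa,\qquad\theta(\ff)=s_{\Theta(\ff)},\qquad\theta_0=s_{1/2}.
$$
The set $\cZ(1)$ contains a point with $\re\rho\ge\frac12$, so $\theta(\ff)\ge\theta_0>0$. For $n\ge4$ this follows from the functional equation. For $n=3$, let $N_F(T)\sim c_FT\log T$ count the nontrivial zeros of $\zeta_F$ up to height $T$. In the region $\frac12\le\re\rho<1$, $|\im\rho|\le T$, the function $\zeta_F(\rho)$ has at least $\frac12N_F(T)$ zeros, while $\zeta_F(\rho/2)$ has at most $\frac12N_F(T/2)$.

Define the main term and the error by
$$
\cM(a,f)=\sum_\chi\sum_{s_0\in\{n-2,\lfloor n/2\rfloor\}}\Res_{s=s_0}Z(f,\chi_s)\chi_s(a),\qquad E(a,f)=N(a,f)-\cM(a,f).
$$
The point $s=\lfloor n/2\rfloor$ is $z=1/\kappa$. By Proposition \ref{prop:Z} the sum is finite, and $\cM(\Delta(X),f)$ has the form \eqref{shape}. For $n\ge5$,
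\begin{align*}
c_1(f)&=\Res_{z=n/2-1}\cI(\Phi-\Phi^\sw,1_z)(0),\\
c_2(f)&=\sum_{\chi^*=1}\sum_\xi\Res_{z=1/\kappa}\cI(\Phi-\Phi^\sw,\chi_z)(\xi).
\end{align*}
Here $\xi$ runs over the zeros of $Q$ and, for odd $n$, also over the vectors with $\eta_\xi=\chi$.

\begin{thm}\label{thm:main}
Let $n\ge3$, let $f\in\cS(V(\A))$ have level $\ff$, and let $\varepsilon,A>0$ with $2A\notin\ZZ$. The following hold uniformly for $a\in\A^\times$ with $X=|a|\ge3$.
\begin{enumerate}
\item[(a)] One has
$$
N(a,f)=\cM(a,f)+f(0)+\sum_{\chi\in\cX(\ff)}\sum_{s_0}\Res_{s=s_0}Z(f,\chi_s)\chi_s(a)+O(X^{-A}).
$$
Here $s_0$ runs over the set consisting of $0$ and the points $s_\rho$ with $L^S(\rho,\chi^*)=0$ and $\re s_\rho>-A$. The series converges absolutely once the terms with $T_{\chi,j}<\im s_0<T_{\chi,j+1}$ are grouped together, for suitable $T_{\chi,j}\in(j,j+1)$, $j\in\ZZ$, independent of $a$.
\item[(b)] $E(a,f)\ll X^{\theta(\ff)+\varepsilon}$.
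\item[(c)] $E(a,f)\ll X^{n/2-1}\exp\big(-A(\log X)^{3/5}(\log\log X)^{-1/5}\big)$.
\end{enumerate}
\end{thm}

For example, a simple nontrivial zero $\rho$ of $L(s,\chi^*)$ contributes to (a) the term
$$\chi(a)X^{s_\rho}\sum_{\xi\in V(F)}\Res_{z=(\rho-1)/\kappa}\cI(\Phi-\Phi^\sw,\chi_z)(\xi).$$

\begin{proof}
Fourier inversion on $F^\times\backslash\A^\times$ gives
\begin{equation}\label{inv}
N(a,f)=f(0)+\frac1{2\pi i}\sum_{\chi\in\cX(\ff)}\int_{\re s=n+1}Z(f,\chi_s)\chi_s(a)\,ds.
\end{equation}
Let $P_\chi$ be the multiset consisting of $0$, $n-2$, $\lfloor n/2\rfloor$ and the $s_\rho$ with $L^S(\rho,\chi^*)=0$. Write $C=C(\chi_s)$. By Proposition \ref{prop:Z} and (L2), in any vertical strip
\begin{equation}\label{key}
Z(f,\chi_s)\ll_NC^{-N}e^{\Sigma(s)},\qquad\Sigma(s)=\sum_{s_0\in P_\chi}\log^+\frac1{|s-s_0|}.
\end{equation}
Moreover $O(\log C)$ points of $P_\chi$ lie within a bounded distance of $s$. So $Z(f,\chi_s)$ decreases rapidly wherever $\Sigma(s)\ll\log C$.

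(a) The function $\log^+(1/|x|)$ is integrable. Averaging over $T\in(j,j+1)$ therefore produces a $T_{\chi,j}$ such that $\Sigma\ll\log C$ on the segment $\im s=T_{\chi,j}$, $-A\le\re s\le n+1$. By (L1), the points of $P_\chi$ have real part positive or in $\frac12\ZZ$. Hence $\Sigma\ll\log C$ on $\re s=-A$ as well. Apply the residue theorem to each rectangle cut out by these segments, and sum over $j$ and $\chi$. The integrals on $\re s=-A$ contribute $O(X^{-A})$.

(b) We claim that $Z(f,\chi_s)$ has no poles in $\re s>\theta(\ff)$ other than $n-2$ and $\lfloor n/2\rfloor$. For $n\ge4$ this is Proposition \ref{prop:Z}. For $n=3$ it remains to examine the strip $0<\re s<\frac12$. We may assume that $Q$ is isotropic, since otherwise $Z=0$. Use Lemma \ref{lem:iso} with $m=1$. The Tate integral is holomorphic in the strip. Every $\eta_\xi$ is trivial and $z+\frac12=s$, so in the strip every $\mathcal L_\xi$ is a holomorphic multiple of $L(s,\chi)$. By Theorem \ref{thm:glob}, the sum over $\xi$ is a holomorphic multiple of $L(s,\chi)/L(2s,\chi^2)$ there. This proves the claim.

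We may assume $\varepsilon<\frac14$. Let $\re s=\theta(\ff)+\varepsilon$. Averaging over radii in $[\varepsilon/4,\varepsilon/2]$ produces a circle about $s$ on which $\Sigma\ll_\varepsilon\log C$. By the maximum principle, $Z(f,\chi_s)\ll C^{-N}$. Now move the contour in \eqref{inv} to this line, using the segments of (a).

(c) Take the constant in $\ell=\ell(C)$ small. Let $\sigma=\kappa z+1$ satisfy $\re\sigma=1-\ell/2$, and put $\sigma'=\sigma+3\ell/2$. By (L3), each of the $O(\log C)$ nearby zeros of $L^S(\cdot,\chi^*)$ satisfies $|\sigma-\rho|\gg|\sigma'-\rho|$. With $G$ attached to $\chi^*$, (L2) and the Euler product give
$$|G(\sigma)|\ge C^{-O(1)}|G(\sigma')|\ge C^{-O(1)}.$$
Thus $Z(f,\chi_s)$ decreases rapidly on this curve. Moving the contour to it gives
$$E(a,f)\ll_N1+X^{n/2-1}\sup_{C\ge3}C^{-N}X^{-\ell(C)/4}.$$
Put $Y=(\log X)^{3/5}(\log\log X)^{-1/5}$ and let $0<r<1$. If $\log C\le rY$ then $\ell(C)\log X\gg r^{-2/3}Y$. Otherwise $C^{-N}\le e^{-NrY}$. Choose $r$ small and then $N$ large.
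\end{proof}

\subsection{Optimality}
Let $\fL\subset V(F)$ be an $\OO$-lattice and let $\lambda\in V(F)$. We call $\lambda+\fL$ \emph{locally soluble} if $\lambda+\fL_v$ contains a zero of $Q$ for every finite $v$. This holds, for instance, when $\lambda=0$. The function $\one_{\lambda+\widehat\fL}$ has level $\ff=\{b\in\OO:b\lambda\in\fL\}$.

\begin{thm}\label{thm:opt}
Let $Q$ be isotropic and $n\ge3$.
\begin{enumerate}
\item[(a)] Let $\lambda+\fL$ be locally soluble, let $\ff$ be as above, and let $f=f_\infty\one_{\lambda+\widehat\fL}$. For all $f_\infty$ in a dense $G_\delta$ subset of $\cS(V(F_\infty))$,
$$
\limsup_{|a|\to\infty}\frac{\log|E(a,f)|}{\log|a|}=\theta(\ff)\qquad\text{and}\qquad\limsup_{|a|\to\infty}\frac{|E(a,f)|}{|a|^{\theta_0}}>0.
$$
This subset contains nonnegative functions of compact support.
\item[(b)] Let $\ff$ be any level. If $E(\Delta(X),f)\ll_fX^\sigma$ for all $f$ of level $\ff$, then $\sigma\ge\theta(\ff)$.
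\end{enumerate}
In particular, for even $n$ the bound $E(\Delta(X),f)\ll X^{(n-3)/2+\varepsilon}$ holds for all $f$ and $\varepsilon$ if and only if every Hecke $L$-function of $F$ satisfies the Riemann hypothesis.
\end{thm}

We first construct test functions, using the coordinates \eqref{split}. Let $T$ be a finite set of places containing the infinite ones. Fix a nonnegative $\omega\in C_c^\infty(F_T)$ with $\omega(0)=1$. For $\alpha\in C_c^\infty(F_T^\times)$ and $\beta\in C_c^\infty(V_0(F_T))$ put
$$f_{\alpha,\beta}(x,t,w)=\alpha(t)\,\beta(w/t)\,\omega\big(x/t-Q_0(w/t)\big),$$
extended by zero to an element of $C_c^\infty(V(F_T))$. Then
\begin{equation}\label{model}
\cI_T(f_{\alpha,\beta},\chi_z)(\xi)=\widehat\beta(\xi)\,\widetilde\alpha(\chi_s),\qquad\widetilde\alpha(\chi_s)=\int_{F_T^\times}\alpha\chi_s\,d^\times t.
\end{equation}
Given a discrete cocompact subgroup $\Xi\subset V_0(F_T)$, there is a $\beta\ge0$ with $\widehat\beta(\xi)=\delta_\xi$ for $\xi\in\Xi$. Indeed, take $\beta$ of integral $1$ whose translates by the annihilator of $\Xi$ have constant sum. Multiplying $\beta$ by a character, we can instead arrange $\widehat\beta(\xi)=\delta_{\xi-\xi_0}$ for a given $\xi_0\in\Xi$.

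\begin{lem}\label{lem:pole}
In the situation of Theorem \ref{thm:opt}(a), let $\chi\in\cX(\ff)$ and $\rho\in\cZ(\chi)$. Assume that $\re\rho>\frac12$, or that $\chi=1$ and $\re\rho=\frac12$. Then $Z(f,\chi_s)$ has a pole at $s_\rho$ for some smooth $f_\infty\ge0$ supported in the unit ball.
\end{lem}

\begin{proof}
Let $v\in S$ be finite and put $e(w)=(Q_0(w),1,w)$. We first check that
$$w\longmapsto\int_{F_v^\times}f_v(te(w))\chi_{s_\rho}(t)\,d^\times t$$
is not identically zero. If $v\nmid\ff$, then $f_v=\one_{\fL_v}$ and $\chi_v$ is unramified, so each value is a nonzero geometric series. If $v\mid\ff$, then $\lambda+\fL_v$ contains a nonzero zero of $Q$. After applying $\sw\circ\uu_y\circ\sw$ with a suitable small $y$, we may assume that it has the form $t_0e(w)$. For this $w$ the integral is over $t_0(1+\ff\OO_v)$, where $\chi_{s_\rho}$ is constant.

Apply Theorem \ref{thm:nonv} with $z_0=(\rho-1)/\kappa$. For each finite $v\in S$ it gives $y_v\in V_0(F_v)$ such that $\cI_v((f_v\circ\uu_{y_v})^\sw,\chi_z)(0)$ is holomorphic and nonzero at $z_0$. The function $f_v\circ\uu_y$ is locally constant in $y$. By the Chinese remainder theorem we may thus take all the $y_v$ equal to one $y\in V_0(F)$ that is integral outside $S$. The rational isometry $\uu_y\circ\sw$ changes neither $Z$ nor $f^S$. Composing with it, we may assume that $\cI_v(f_v,\chi_{z_0})(0)\ne0$ for every finite $v\in S$.

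Take $T=\infty$, let $\Xi$ be the lattice attached to $f^\infty$ in Theorem \ref{thm:glob}, and choose $\beta\ge0$ with $\widehat\beta(\xi)=\delta_\xi$ on $\Xi$. Choose $\alpha\ge0$ supported so close to $1$ that $\widetilde\alpha(\chi_{s_\rho})\ne0$. For $f_\infty=f_{\alpha,\beta}$, Lemma \ref{lem:iso} and Theorem \ref{thm:unr} give
\begin{equation}\label{euler}
Z(f,\chi_s)=\cI_S(f,\chi_z)(0)\,\frac{L^S(z+1-\frac m2,\chi)\,L^S(\kappa z,\chi^*)}{L^S(\kappa z+1,\chi^*)}.
\end{equation}
The first factor is nonzero at $z_0$. The factor $L^S(\kappa z_0,\chi^*)=L^S(\rho-1,\chi^*)$ is nonzero by (L1). For $n\ge4$, the real part of $z_0+1-\frac m2$ is negative and not an integer, and it lies in $\frac12\ZZ$ only if $\re\rho=\frac12$, in which case $\chi=1$. So the other factor of the numerator is nonzero too. For $n=3$ that factor is $L^S(s,\chi)$, which the definition of $\cZ(\chi)$ takes into account. In every case there is a pole at $s_\rho$. A dilation of $f_\infty$ does not move the poles, so we can shrink its support into the unit ball.
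\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(a) There are countably many pairs $(\chi,\rho)$ as in Lemma \ref{lem:pole}. For each, the $f_\infty$ such that $Z(f,\chi_s)$ is holomorphic at $s_\rho$ form a closed subspace, by Proposition \ref{prop:Z}. By the lemma it is nowhere dense in $\cS(V(F_\infty))$. It also meets the closed cone of nonnegative functions supported in the closed unit ball in a relatively nowhere dense set. By Baire's theorem, the $f_\infty$ for which all these poles occur form a dense $G_\delta$ that meets the cone.

Take such an $f_\infty$. The function $Z(f,\chi_s)$ differs from
\begin{equation}\label{mellinE}
\int_{|a|\ge1}E(a,f)\chi_s(a)^{-1}d^\times a
\end{equation}
by a function whose only possible poles are $0$, $n-2$ and $\lfloor n/2\rfloor$. If $E(a,f)=o(|a|^{\re s_\rho})$, then $rZ(f,\chi_{s_\rho+r})\to0$ as $r\to0^+$. This is impossible at a pole. Together with Theorem \ref{thm:main}(b), this proves (a).

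(b) Choose a nonzero isotropic $\lambda$ and a lattice with $\fL\cap F\lambda=\ff\lambda$, and take $f$ as in (a). Modulo $F^\times U_\ff$, every idele has the form $b_iu\Delta(X)$. Here $b_i$ lies in a finite set, $u$ lies in a compact subset of $F_\infty^\times$, and both have norm $1$. By hypothesis, the continuous functionals
$$f'_\infty\longmapsto X^{-\sigma}E(b_i\Delta(X),f'_\infty f^\infty)\qquad(X\ge1)$$
are pointwise bounded. By the Banach--Steinhaus theorem they are uniformly bounded on the compact set of functions $f_\infty(\cdot/u)$. Thus $E(a,f)\ll|a|^\sigma$, and (a) gives $\sigma\ge\theta(\ff)$.
\end{proof}

\subsection{The secondary term}

\begin{thm}\label{thm:second}
Let $n\ge5$. For even $n$, the functional $c_2$ on $\cS(V(\A))$ is nonzero if and only if $Q$ has Witt index at least $2$. For odd $n$, it is nonzero if and only if $Q$ is isotropic.
\end{thm}

\begin{proof}
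We may assume \eqref{split}, since otherwise $Z=0$. Suppose that the stated condition holds. Choose a nonzero $\xi_0\in V_0(F)$, isotropic if $n$ is even and anisotropic if $n$ is odd. Put $\chi=\cG$ or $\chi=\eta_{\xi_0}$ respectively. Enlarge $S$ so that outside it $\xi_0$ is primitive and $Q_0(\xi_0)$ is zero or a unit. Take $T=S$ and $f_S=f_{\alpha,\beta}$, with $\widehat\beta(\xi)=\delta_{\xi-\xi_0}$ on the $S$-integral vectors. Lemma \ref{lem:iso}, \eqref{model} and Theorem \ref{thm:unr} give
$$Z(f,\chi_s)=\widetilde\alpha(\chi_s)\,\frac{\zeta_F^S(z+1-1/\kappa)}{\zeta_F^S(\kappa z+1)}.$$
For suitable $\alpha$ this has a pole at $z=1/\kappa$. By the independence of characters, $c_2(f(\cdot/b))\ne0$ for some idele $b$.

Now let $n$ be even and $Q_0$ anisotropic. By Theorem \ref{thm:glob}, the only term of Lemma \ref{lem:iso} that can be singular at $z=1$ is the one with $\xi=0$. Its pole is therefore at most simple, and
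$$c_2(f)=\Res_{z=1}\cI(f,\cG_z)(0).$$
Fix a place $v$. By \eqref{cov}, $c_2$ is invariant under $\uu_y$ for $y\in V_0(F_v)$. It is also invariant under the rational isometry $\sw$, hence under $\sw\circ\uu_y\circ\sw$. Fix a nonzero $y_0\in V_0(F)$. The group $\mathrm{SL}_2(F_v)$ acts on $F_v^2\times F_vy_0$ by the symmetric square, and trivially on the orthogonal complement. It is generated by its upper and lower unipotent subgroups, which act by the above maps with $y\in F_vy_0$. So $c_2$ is invariant under its torus, which acts by
$$(x,t,w)\longmapsto(b^{-2}x,b^2t,w).$$
But a change of variables in $t$ shows that this map multiplies the residue by $|b|^{m-2}$. Since $m\ge4$, we get $c_2=0$.
\end{proof}

\subsection{The critical line over the rationals}

\begin{thm}\label{thm:line}
Let $F=\QQ$, and assume the Riemann hypothesis for the finitely many functions $L(s,\chi^*)$ with $\chi\in\cX(\ff)$. Write $X=|a|\ge3$.
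\begin{enumerate}
\item[(a)] For $f$ of level $\ff$ and $\varepsilon>0$ one has $E(a,f)\ll X^{\theta_0}\exp((\log X)^\varepsilon)$.
\item[(b)] Let $Q$ be isotropic and $n\ge4$. Then $E(a,f)\ll_fX^{\theta_0}$ for all $f$ of level $\ff$ if and only if there is a $B$ such that $|L'(\rho,\chi^*)|\gg|\rho|^{-B}$ for all $\chi\in\cX(\ff)$ and $\rho\in\cZ(\chi)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Under the hypothesis, Selberg \cite{Se} proved that the argument of a Dirichlet $L$-function on the critical line is $O(\log C/\log\log C)$. So an interval of length $r\le2$ contains $\ll(r+1/\log\log C)\log C$ ordinates of zeros. For large $X$ and $\re s=\theta_0+1/\log X$, the quantity in \eqref{key} thus satisfies
$$
\Sigma(s)=\int_{1/\log X}^1\#\{s_0\in P_\chi:|s-s_0|\le r\}\frac{dr}r\ll\Big(1+\frac{\log\log X}{\log\log C}\Big)\log C.
$$
This is $O_\varepsilon(\log C)$ if $\log C\ge(\log X)^{\varepsilon/2}$, and $o((\log X)^\varepsilon)$ otherwise. Move the contour in \eqref{inv} to this line.

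(b) Assume the lower bound. Then the residues on $\re s=\theta_0$ are absolutely summable, by Proposition \ref{prop:Z}. Moving the contour to $\re s=\theta_0-\frac18$ gives $E(a,f)\ll X^{\theta_0}$.

Conversely, fix $\chi$, and let $T=S$ contain the primes dividing $\ff$. Take $f_S=f_{\alpha,\beta}$ with $\widehat\beta(\xi)=\delta_\xi$ on the $S$-integral vectors and $\alpha=\alpha_\infty\prod_{p\in S}\overline\chi_p\one_{\ZZ_p^\times}$, where $\alpha_\infty$ is supported in $[1,2]$. Then $f$ has level $\ff$, and \eqref{euler} holds with first factor $\int\alpha_\infty(t)t^sd^\times t$. By the Banach--Steinhaus theorem, $E(a,f)\ll\|\alpha_\infty\|_{C^B}X^{\theta_0}$ for some $B$. By \eqref{mellinE},
$$\limsup_{r\to0^+}r\,|Z(f,\chi_{s_\rho+r})|\ll\|\alpha_\infty\|_{C^B}$$
uniformly in $\rho$. Take $\alpha_\infty(t)=\alpha_0(t)t^{-s_\rho}$ with a fixed nonzero $\alpha_0\ge0$. The two $L$-values in the numerator of \eqref{euler} are taken on fixed lines of negative nonintegral real part, so they are $\gg1$ by the functional equation. Hence $\rho$ is simple and $|L'(\rho,\chi^*)|^{-1}\ll|\rho|^B$.
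\end{proof}

\section{Local bounds}\label{sec:loc}

Here $k$ is any completion of $F$, $n\ge1$, and $L$ denotes the local factor. Let $D(\xi)$ be the largest finite number among $1$, $|\xi|^{-1}$ and $|Q(\xi)|^{-1}$.

\begin{thm}\label{thm:loc}
For $\Phi\in\cS(k^2\times V(k))$ the quotient
$$\frac{\cI(\Phi,\chi_z)(\xi)}{L(z+1-\frac n2,\chi)^{\delta_\xi}L(\kappa z,\chi^*)^{\delta_{Q(\xi)}}}$$
is entire. Fix $R,r,N>0$. If $|\re z|\le R$ and $z$ is at distance at least $r$ from the poles of $L(z+1-\frac n2,\chi)L(\kappa z,\chi^*)$, then
$$\cI(\Phi,\chi_z)(\xi)\ll C(\chi_z)^{-N}(1+|\xi|)^{-N}D(\xi)^{O_R(1)}.$$
If $k$ is archimedean, the implied constant is bounded by a continuous seminorm of $\Phi$. If not, the integral vanishes unless $|\xi|$ and the conductor of $\chi$ are bounded in terms of $\Phi$.
\end{thm}

The proof rests on an exact formula.

\begin{lem}\label{lem:charts}
There are $A\in\cS(k\times V(k))$ and $B\in\cS(k^2\times V(k))$, depending linearly and continuously on $\Phi$, such that for $\re z>n/2$ the integral $\cI(\Phi,\chi_z)(\xi)$ equals
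$$
\int_{k^\times}\bigg(A\Big(x,\frac\xi x\Big)+\int_{k^\times}B\Big(x,u,\frac\xi x\Big)\overline\psi\Big(\frac{Q(\xi)}{x^2u}\Big)\gamma(uQ)\chi_z(u)\,d^\times u\bigg)\chi_{z+1-n/2}(x)\,d^\times x.
$$
\end{lem}

\begin{proof}
Write $\Phi(b,t,w)=\int\Phi_1(x,t,w)\psi(bx)dx$. Then, with absolute convergence,
$$
\cI(\Phi,\chi_z)(\xi)=\iiint\Phi_1(x,t,w)\psi\Big(\frac{xQ(w)+\langle\xi,w\rangle}t\Big)\chi_{z-n/2}(t)\,dw\,dx\,d^\times t.
$$
Choose $W_1,W_2\in C_c^\infty(k)$ with $W_1(y)+W_2(1/y)=1$ for $y\ne0$, and insert $W_1(x/t)+W_2(t/x)$. In the first part put $x=ty$. After renaming $t$, it becomes the first term of the lemma, with
$$A(t,\zeta)=\iint W_1(y)\Phi_1(ty,t,w)\psi\big(yQ(w)+\langle\zeta,w\rangle\big)\,dw\,dy.$$
In the second part put $t=xu$ and $\zeta=\xi/x$. The phase becomes $(Q(w+\zeta)-Q(\zeta))/u$. By \eqref{weil} we obtain the second term, with $B$ a constant multiple of
$$W_2(u)\int\widehat\Phi_1(x,xu,w)\psi\big(\langle\zeta,w\rangle-uQ(w)\big)\,dw.$$
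Here the hat refers to the last variable. Since $y$ and $u$ stay in compact sets, both formulas define continuous maps of Schwartz spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
If $k$ is nonarchimedean, then $\Phi$ is fixed by $\uu_y$ for small $y$ and by scalars near $1$. So the vanishing assertion follows from \eqref{cov}, and in this case we assume from now on that $|\xi|$ and the conductor are bounded.

We use the following form of Tate's local theory. If $W$ is a $k$-vector space and $b\in\cS(k\times W)$, then $\int b(x,\cdot)\chi_z(x)d^\times x$ is $L(z,\chi)$ times an entire $\cS(W)$-valued function. It is bounded, uniformly in $\chi$ and continuously in $b$, on a vertical strip with the $r$-neighborhoods of the poles removed. One sees this by subtracting from $b$ a Taylor polynomial in $x$ on $|x|\le1$.

Consider first the bracket in Lemma \ref{lem:charts}, and suppose $Q(\xi)=0$. The function $\gamma(uQ)$ is a linear combination of characters $\eta(u)$ with $\eta^2=1$, and only $\eta=\cG$ occurs for even $n$. In both cases $L(z,\chi\eta)/L(\kappa z,\chi^*)$ is entire. So the bracket is $b_z(x,\xi/x)$, where $b_z/L(\kappa z,\chi^*)$ is an entire Schwartz-valued function and $b_z$ is bounded in the region considered.

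Suppose $Q(\xi)\ne0$. We claim that the bracket is entire and that, for every $N$, it is
\begin{equation}\label{inner}
\ll\big(C(\chi_z)D(\xi)\big)^{O_R(1)}(1+|x|+|\xi/x|)^{-N}.
\end{equation}
Put $b=Q(\xi)/x^2$. If $k$ is archimedean, then $\overline\psi(b/u)$ is a constant times $(u^2/b)\,\partial_u\overline\psi(b/u)$, where $\partial_u$ is the holomorphic derivative if $k$ is complex. Each integration by parts therefore gains a factor $ux^2/Q(\xi)$ and loses a factor $O(C(\chi_z))$. After $O_R(1)$ steps the integral converges absolutely for $\re z\ge-R$, which gives the claim. If $k$ is nonarchimedean, the rest of the integrand is invariant under multiplying $u$ by a fixed open subgroup of the units. The average of $\overline\psi(b/u)$ over this subgroup vanishes when $|b/u|$ is large. As $x$ is bounded, only the range $|Q(\xi)|\ll|u|\ll1$ contributes, and the claim follows again.

Now integrate over $x$. If $\xi=0$ this is a second Tate integral, which accounts for the factor $L(z+1-\frac n2,\chi)$. If $\xi\ne0$, put $R'=R+n$ and use
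$$(1+|x|+|\xi/x|)^{-3R'}\le|\xi|^{-R'}|x|^{R'}(1+|x|)^{-2R'}.$$
The integral then converges absolutely for $|\re z|\le R$ and creates no poles. This proves the first assertion, together with the bound $(C(\chi_z)D(\xi))^{O_R(1)}$.

That bound suffices for nonarchimedean $k$. For archimedean $k$, differentiate \eqref{cov} at $y=0$ and $b=1$. Multiplying $\cI$ by a polynomial in the real coordinates of $\xi$ and the parameters of $\chi_z$ thus amounts to applying to $\Phi$ a differential operator with polynomial coefficients. The bound just proved, applied to these derivatives of $\Phi$, gives the decay in $|\xi|$ and $C(\chi_z)$.
\end{proof}

\section{Nonarchimedean nonvanishing}\label{sec:nonv}

Let $k$ be nonarchimedean with residue field of order $q$. Let $Q_0$ be a nondegenerate form on $V_0=k^m$, $m\ge1$. The symbols $\cI$, $\cG$ and $\kappa$ refer to $Q_0$, and \emph{the cone} is the set $Q_0=0$. For $f\in\cS(k^2\times V_0)$ and $\re z>-m/2$ put
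$$\phi_{f,z}(w)=\int_{k^\times}f(tQ_0(w),t,tw)\chi_{z+m/2}(t)\,d^\times t.$$

\begin{thm}\label{thm:nonv}
Let $-\frac1{2\kappa}\le\re z_0<0$, and suppose that $\phi_{f,z_0}$ is not identically zero. Then there is a $y\in V_0$ such that $\cI((f\circ\uu_y)^\sw,\chi_z)(0)$ is holomorphic and nonzero at $z_0$.
\end{thm}

Holomorphy is automatic. By Theorem \ref{thm:loc} the poles lie on $\re z=0$ and $\re z=\frac m2-1$, and $z_0$ is on neither line. For the nonvanishing we need a local functional equation of the kind studied by Rallis and Schiffmann \cite{RS} and Sweet \cite{Sw}. We prove the case we need.

For a quasi-character $\mu$ with $\re\mu>0$ and $b\in k^\times$, define the eventually constant limits
\begin{align*}
\Gamma(\mu)&=\lim_{R\to\infty}\int_{|x|\le R}\psi(x)\mu(x)\,d^\times x,\\
\Gamma_{Q_0}(\mu,b)&=\lim_{R\to\infty}\int_{|u|\le R}\gamma(uQ_0)\overline\psi(bu)\mu(u)\,d^\times u.
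\end{align*}
Both continue meromorphically in $\mu$. Up to a nonzero constant, $\Gamma(\mu)$ is the reciprocal of Tate's $\gamma$-factor. So its poles lie on $\re\mu=0$ and its zeros on $\re\mu=1$. For $\re\mu<0$ it equals $\int(\psi(x)-1)\mu(x)d^\times x$.

\begin{lem}\label{lem:fe}
If $\varphi\in\cS(V_0)$, if $\widehat\varphi$ vanishes on the cone, and if $\re z>m/2$, then
\begin{equation}\label{fe}
\Gamma\big((\chi_{z-m/2})^{-1}\big)\int\varphi(w)\chi_{z-m/2}(Q_0(w))\,dw=\int\widehat\varphi(\xi)\Gamma_{Q_0}(\chi_z,Q_0(\xi))\,d\xi.
\end{equation}
For every $b\in k^\times$, the function $\Gamma_{Q_0}(\chi_z,b)$ is holomorphic and nonzero in $-\frac1{2\kappa}\le\re z<0$.
\end{lem}

\begin{proof}
Put $\mu=\chi_{z-m/2}$. Then $\Gamma(\mu^{-1})\mu(b)=\int(\psi(bx)-1)\mu^{-1}(x)d^\times x$. Since $\int\varphi=0$, the left side of \eqref{fe} is
$$\int_{k^\times}\Big(\int\varphi(w)\psi(Q_0(w)/u)\,dw\Big)\mu(u)\,d^\times u.$$
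The inner integral vanishes for large $|u|$. Applying \eqref{weil} to it gives \eqref{fe}.

Write $\doteq$ for equality up to a nowhere vanishing entire factor. For even $m$ we have $\gamma(uQ_0)=\cG(u)\gamma(Q_0)$, so $\Gamma_{Q_0}(\chi_z,b)\doteq\Gamma(\cG\chi_z)$.

Next take the form $bw^2$ in one variable, and let $\widehat\varphi$ be the characteristic function of a small neighborhood of $1$. By Fourier inversion, the integral on the left of \eqref{fe} is $\doteq\Gamma((\chi_z)^2)$. Hence
$$\Gamma_{bw^2}(\chi_z,b)\doteq\Gamma\big((\chi_{z-1/2})^{-1}\big)\Gamma\big((\chi_z)^2\big).$$
For any odd $m$, the form $Q_0\oplus(-bw^2)$ has even dimension. So $\gamma(uQ_0)$ is a nonzero constant times $\eta(u)\gamma(ubw^2)$, for a character $\eta$ with $\eta^2=1$. Thus
$$\Gamma_{Q_0}(\chi_z,b)\doteq\Gamma\big((\eta\chi_{z-1/2})^{-1}\big)\Gamma\big((\chi_z)^2\big).$$
In the stated range no argument of $\Gamma$ has real part $0$ or $1$.
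\end{proof}

The next lemma is a $p$-adic version of an observation of Agmon and H\"ormander \cite{AH}: a function whose Fourier transform is carried by a hypersurface cannot decay quickly in mean square.

\begin{lem}\label{lem:AH}
Under the hypotheses of Theorem \ref{thm:nonv}, the Fourier transform of the distribution $\phi=\phi_{f,z_0}$ is not supported on the cone.
\end{lem}

\begin{proof}
If $Q_0$ is isotropic, then $Q_0=w_1w_2+Q_1(w_3,\dots,w_m)$ in suitable coordinates. Integrating over $w_2$ first, we find for $R\ge2$
\begin{equation}\label{vol}
\mathrm{vol}\{w:|w|\ll1,\ |Q_0(w)|\ll R^{-1}\}\ll R^{-1}\log R.
\end{equation}
Put $\sigma=\re z_0+m/2$. Then $\sigma\ge\frac14$, $m-2\sigma\le1$, and
$$\phi(w)\ll\max(1,|w|,|Q_0(w)|)^{-\sigma}.$$
Consider a large shell $|w|=r$. The points on it with $|Q_0(w)|\le r^{3/2}$ have measure $O(r^{m-1/2}\log r)$ by \eqref{vol}; there are none if $Q_0$ is anisotropic. So the integral of $|\phi|^2$ over the shell is
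$$\ll r^{m-2\sigma-1/2}\log r+r^{m-3\sigma}\ll r^{3/4}.$$
Hence $\phi_R=\phi\one_{|w|\le R}$ satisfies $\|\phi_R\|_2^2\ll R^{3/4}$.

Since $\phi(w+y)=\phi_{f\circ\uu_y,z_0}(w)$, the function $\phi$ is invariant under small translations. Thus $\widehat\phi$ has compact support. Suppose that this support lies in the cone. Then $\widehat\phi_R$ is supported within $O(R^{-1})$ of a compact part of the cone. This set has measure $O(R^{-1}\log R)$, by \eqref{vol} if $Q_0$ is isotropic and trivially otherwise. The Cauchy--Schwarz inequality and Plancherel's formula give $|\phi_R(w)|^2\ll R^{-1/4}\log R$. Letting $R\to\infty$ we get $\phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonv}]
By Lemma \ref{lem:AH} there is an $\omega\in\cS(V_0)$ such that $\widehat\omega$ vanishes on the cone and $\int\omega\,\phi_{f,z_0}\ne0$. Put $f'=\int\omega(y)\,f\circ\uu_y\,dy$. This is a finite linear combination of functions $f\circ\uu_y$, so it suffices to prove the theorem for $f'$. We have
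\begin{equation}\label{conv}
\phi_{f',z}(w)=\int\omega(y)\phi_{f,z}(w+y)\,dy,
\end{equation}
and in particular $\phi_{f',z_0}\ne0$.

Write $f(x,0,w)=\int f_1(b,w)\psi(bx)db$. If $Q_0(w)=0$, then
$$f'(x,0,w)=\int f_1(b,w)\psi(bx)\widehat\omega(bw)\,db=0.$$
So the support of $f'$ meets the quadric $Q_0(w)=xt$ in a compact set on which $t\ne0$. Consequently $\phi_{f',z}$ is a Laurent polynomial in $q^{-z}$ with coefficients in $\cS(V_0)$. By \eqref{conv}, the Fourier transforms of these coefficients vanish on the cone.

For $\re z>m/2$, the substitutions $t\mapsto Q_0(w)/t$ and then $w\mapsto tw$ give
$$\cI((f'\circ\uu_y)^\sw,\chi_z)(0)=\int\phi_{f',z}(w+y)\chi_{z-m/2}(Q_0(w))\,dw.$$
By Lemma \ref{lem:fe},
\begin{multline*}
\Gamma\big((\chi_{z-m/2})^{-1}\big)\,\cI((f'\circ\uu_y)^\sw,\chi_z)(0)\\
=\int\widehat\phi_{f',z}(\xi)\,\Gamma_{Q_0}(\chi_z,Q_0(\xi))\,\overline\psi(\langle\xi,y\rangle)\,d\xi.
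\end{multline*}
The right side is a finite sum of meromorphic functions, so the identity persists at $z_0$. There, as a function of $y$, it is the Fourier transform of a nonzero Schwartz function. So it is nonzero for some $y$. The factor $\Gamma$ on the left is finite at $z_0$, since $m/2-\re z_0>0$. The theorem follows.
\end{proof}

\section{The unramified computation}\label{sec:unr}

Let $k$ be nonarchimedean of odd residue characteristic, with integers $\OO$, uniformizer $\varpi$, valuation $v$ and residue field of order $q$. Assume that $\psi$ is unramified, that $J\in\mathrm{GL}_n(\OO)$ with $n\ge1$, and that $\Phi=\one_{\OO^2\times V(\OO)}$. The computation below is essentially that of \cite[\S6]{G1} for even $n$ and, over $\QQ$, that of \cite{Tr} for odd $n$.

For unramified $\chi$ put $T=\chi_z(\varpi)$, and for $b\in\OO$ put
$$
Y(b)=\begin{cases}\displaystyle\sum_{0\le l\le v(b)}(\cG(\varpi)T)^l&\text{if $n$ is even},\\[12pt] \displaystyle\sum_{0\le2l<v(b)}T^{2l}+\frac{\epsilon(b)\,T^{v(b)}}{1-(\varpi,d_Qb)q^{-1/2}T}&\text{if $n$ is odd}.\end{cases}
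$$
Here $\epsilon(b)=1$ if $v(b)$ is finite and even; otherwise the last term is omitted.

\begin{thm}\label{thm:unr}
If $\chi$ is ramified then $\cI(\Phi,\chi_z)=0$. If $\chi$ is unramified then
\begin{equation}\label{unr}
L(\kappa z+1,\chi^*)\,\cI(\Phi,\chi_z)(\xi)=\sum_{j\ge0}(q^{n/2-1}T)^j\,\one_{V(\OO)}(\varpi^{-j}\xi)\,Y(Q(\varpi^{-j}\xi)).
\end{equation}
For $\xi=0$ this is $L(z+1-\frac n2,\chi)L(\kappa z,\chi^*)$. For nonzero $\xi\in V(\OO)$ it is the local factor of $\mathcal L_\xi(z,\chi)$ times a polynomial $P(T)$. Let $r=v(Q(\xi))$ if $Q(\xi)\ne0$, and $r=\min_iv(\xi_i)$ otherwise. Then $P=1$ if $r=0$, and $|P(T)|\le q^{O_R(r)}$ for $|\re z|\le R$.
\end{thm}

\begin{proof}
The first assertion follows from \eqref{cov}. Let $\chi$ be unramified. On the set $v(t)=i$, detect the condition $\varpi^i\mid Q(w)$ by additive characters modulo $\varpi^i$. Sort these by their conductor $\varpi^l$ and put $j=i-l$. We find that $\cI(\Phi,\chi_z)(\xi)$ is
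$$
\sum_{j,l\ge0}(q^{n/2-1}T)^{j+l}\sum_{x\in(\OO/\varpi^l)^\times}\int_{V(\OO)}\psi\Big(\frac{xQ(w)+\langle\varpi^{-j}\xi,w\rangle}{\varpi^l}\Big)dw.
$$
The integral vanishes unless $\varpi^{-j}\xi\in V(\OO)$. In that case put $b=Q(\varpi^{-j}\xi)$. Completing the square and diagonalizing $Q$ over $\OO$, we find that the integral is $q^{-ln/2}g_l(x)\overline\psi(b/(x\varpi^l))$. Here $g_l(x)=1$ for even $l$, while for odd $l$
$$
g_l(x)=\cG(\varpi)\quad(n\text{ even}),\qquad g_l(x)=\tau\Big(\frac{d_Qx}\varpi\Big)\quad(n\text{ odd}).
$$
The normalized Gauss sum $\tau=q^{-1/2}\sum_{y\bmod\varpi}\psi(y^2/\varpi)$ satisfies $\tau^2=(\frac{-1}\varpi)$. So the sum over $l$ is $\sum_lw_lT^l$, where
$$w_l=q^{-l}\sum_{x\in(\OO/\varpi^l)^\times}g_l(x)\overline\psi\big(b/(x\varpi^l)\big).$$
If $n$ or $l$ is even, then $g_l$ is constant and we have a Ramanujan sum:
$$w_l=g_l\cdot\big(\one_{l\le v(b)}-q^{-1}\one_{1\le l\le v(b)+1}\big).$$
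If both are odd, we have a Gauss sum. It vanishes unless $l=v(b)+1$, and then $w_l=q^{-1/2}(\varpi,d_Qb)$. Summing over $l$ gives $(1-q^{-1}\cG(\varpi)T)Y(b)$ for even $n$, and $(1-q^{-1}T^2)Y(b)$ for odd $n$. This is \eqref{unr}.

Finally, $Y(0)=L(\kappa z,\chi^*)$. If $n$ is odd and $Q(\xi)\ne0$, all the numbers $Q(\varpi^{-j}\xi)$ lie in one square class. The character $\eta_\xi$ is ramified when $r$ is odd, and when $r$ is even the denominator in $Y$ is $L(z+\frac12,\chi\eta_\xi)^{-1}$. In every case with $\xi\ne0$ and $r\ge1$, the polynomial $P$ is therefore a sum of $O(r^2)$ monomials of degree $O(r)$, with coefficients of size at most $q^{O(r)}$. For $r=0$ it is $1$.
\end{proof}

\end{document}
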